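\documentclass[11pt]{amsart}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Psef}{\operatorname{Psef}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Topology and the sign of total scalar curvature]{Rationally connected manifolds whose topology forces negative total scalar curvature}
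\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each complex dimension $n\ge3$ we find a rationally connected projective manifold $X$ such that every K\"ahler metric on every complex manifold homeomorphic to $X$ has negative total scalar curvature, although $X$ carries a Riemannian metric of positive scalar curvature. So the conjecture of Yang, disproved by Sha and Wang, remains false if one is allowed to change the complex structure. Our examples have second Betti number $3$ for $n=3$ and $2$ for $n\ge4$. No counterexample to the conjecture has smaller second Betti number, and each remaining value is attained by a rational counterexample.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of complex dimension $n$, with K\"ahler cone $\Kah(X)$. The total scalar curvature of a K\"ahler metric $\omega$ in the class $\alpha$ is an intersection number:
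\[
 \int_XS(\omega)\,\omega^n=-2\pi n\,K_X\cdot\alpha^{n-1}.
\]
If it is positive, then $K_X$ lies outside the pseudoeffective cone $\Psef(X)$, and $X$ is uniruled. Heier and Wong \cite{HW} deduced this from \cite{BDPP} for projective manifolds, and the K\"ahler case follows from the work of Ou \cite{Ou}.

For surfaces the converse is due to Yau \cite{Yau74}, and Brown \cite{Brown} made the scalar curvature positive at every point. For threefolds, Campana and Peternell \cite[\S3]{CP} studied how the inequality $K_X\cdot H^2<0$ behaves under the minimal model program. The converse in all dimensions was proposed by Yang.

\begin{conjecture}[{\cite[Conjecture~4.7]{Yang}}]\label{conj}
Every uniruled compact K\"ahler manifold has a K\"ahler metric of positive total scalar curvature.
\end{conjecture}

Sha and Wang \cite{SW} disproved this for all $n\geq3$. They found uniruled projective manifolds with $K_X\cdot\alpha^{n-1}>0$ for every $\alpha\in\Kah(X)$ which carry Riemannian metrics of positive scalar curvature. Their threefold is an abelian cover of a toric threefold and has $b_2=29$. Their other examples are products of it with abelian varieties. A rational counterexample of dimension three has since been announced by Lee \cite{Lee}; we have not seen that preprint and do not use it.

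The theorem of Sha and Wang concerns one complex structure. The K\"ahler cone can grow under deformation, and another complex structure can have another first Chern class. So the theorem leaves open whether the underlying manifold of a uniruled variety always has \emph{some} K\"ahler structure of positive total scalar curvature. We show that it need not. Put
\[
 \beta_3:=3,\qquad \beta_n:=2\quad\text{for }n\ge4 .
\]

\begin{theorem}\label{thm:A}
Let $n\geq3$. There is a projective manifold $X$ of dimension $n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $X$ is rationally connected, hence uniruled and simply connected, and $b_2(X)=\beta_n$.
 \item If $X'$ is any compact K\"ahler manifold homeomorphic to $X$, then
 \[
  K_{X'}\cdot\alpha^{n-1}>0\qquad\text{for every }\alpha\in\Kah(X').
 \]
 \item $X$ has a Riemannian metric of positive scalar curvature.
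\end{enumerate}
\end{theorem}

In particular, no metric of nonnegative scalar curvature on $X$ is K\"ahler for any complex structure. The Betti number in (i) is optimal, even for a fixed complex structure. In fact we determine all pairs $(n,b_2)$ for which Conjecture~\ref{conj} holds.

\begin{theorem}\label{thm:B}
Let $n\ge3$ and $b\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $b<\beta_n$, then Conjecture~\ref{conj} holds for all $n$-folds with $b_2=b$.
 \item If $b\ge\beta_n$, there is a rational projective manifold $X$ of dimension $n$ with $b_2(X)=b$ and $K_X\cdot\alpha^{n-1}>0$ for every $\alpha\in\Kah(X)$. It has a Riemannian metric of positive scalar curvature.
\end{enumerate}
\end{theorem}

We do not claim that the manifolds of Theorem~\ref{thm:A} are rational, and Theorem~\ref{thm:B}(ii) concerns only the given complex structure.

All our examples come from reversing a flip on a manifold of Picard number two. For Theorem~\ref{thm:A} with $n\ge4$ we start from a hypersurface in $\PP^1\times\PP^n$, whose birational models were described by Ottem \cite{Ottem}. For $n=3$ we start from a sextic double solid blown up at a point. To prove (ii), we determine the extremal contractions of $X'$ from its cohomology ring and Pontryagin classes, and then recover $c_1(X')$ from the Riemann--Roch formula. This use of Riemann--Roch goes back to Hirzebruch and Kodaira \cite{HK}. The idea of controlling threefold contractions by the cubic form and $p_1$ comes from Cascini--Tasin \cite{CT} and Schreieder--Tasin \cite{ST}.

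\section{Flips and the canonical class}

This section collects the tools common to all dimensions. We first recall the results on extremal contractions that we need, and then reduce the inequality $K\cdot\alpha^{n-1}>0$ to the sign of one intersection number.

\subsection{Extremal contractions}
An \emph{extremal contraction} is the contraction of a $K$-negative extremal ray. We use the cone and contraction theorems and the relative Kawamata--Viehweg vanishing theorem \cite{KMM} freely, together with the following results.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item \cite[Theorem~1.1]{Wis} Let $E$ be the exceptional locus of a birational extremal contraction of a projective $n$-manifold, and $F$ a component of a nontrivial fibre. Then $\dim E+\dim F\ge n+l-1$, where $l\geq1$ is the least anticanonical degree of a contracted rational curve. In particular $l\le n-1$.

\item \cite{Mori} An extremal contraction of a smooth projective threefold of Picard number at least two is a conic bundle over a smooth surface, a del Pezzo fibration over a curve, the blow-up of a smooth curve in a smooth threefold, or the contraction of a prime divisor $E$ to a point. In the last case $E$ is $\PP^2$ with normal bundle $\cO(-1)$, a quadric with normal bundle $\cO(-1)$, or $\PP^2$ with normal bundle $\cO(-2)$. Accordingly $E^3=1$, $2$ or $4$.

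\item \cite{Kawamata} The exceptional locus of a small extremal contraction of a smooth projective fourfold is a disjoint union of planes $\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$.

\item \cite[Part~II, \S1.2]{GM} Let $U\subset\PP^N$ be smooth, connected and locally closed, and let $U'$ be a general linear section of dimension $m$. Then $H^i(U,\Q)\to H^i(U',\Q)$ is bijective for $i<m$ and injective for $i=m$.
\end{enumerate}

\subsection{A criterion for positivity}

\begin{lemma}\label{lem:crit}
Let $Y$ be a $\Q$-factorial projective variety of dimension $n$ and Picard number two. Let $L$ be a nef and big class and $C$ a curve with $L\cdot C=0$ and $K_Y\cdot C<0$. If $K_Y\cdot L^{n-1}\ge0$, then $K_Y\cdot\alpha^{n-1}>0$ for every ample real class $\alpha$.
\end{lemma}

\begin{proof}
Write $\alpha=\lambda L-tK_Y$. Intersecting with $C$ gives $t>0$. The positive numbers $m_i=\alpha^i\cdot L^{n-i}$ form a log-concave sequence by the Khovanskii--Teissier inequalities. Since $\alpha$ is ample and not proportional to $L$, the Hodge index theorem gives $m_{n-1}^2>m_nm_{n-2}$. Therefore $m_n/m_{n-1}<m_1/m_0$, and $m_1/m_0\le\lambda$ by hypothesis. Thus $tK_Y\cdot\alpha^{n-1}=\lambda m_{n-1}-m_n>0$.
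\end{proof}

\begin{lemma}\label{lem:point}
Let $Y$ be a $\Q$-factorial projective $n$-fold, and $\pi\colon X\to Y$ the blow-up of a smooth point or of a threefold point of type $\frac12(1,1,1)$. If $K\cdot\alpha^{n-1}>0$ for all ample classes on $Y$, then the same holds on $X$.
\end{lemma}

\begin{proof}
Let $G$ be the exceptional divisor, so $K_X=\pi^*K_Y+\kappa G$ with $\kappa>0$. An ample class on $X$ has the form $\alpha=\pi^*\gamma-tG$ with $t>0$. Intersecting with strict transforms of curves shows that $\gamma$ is nef. It is then ample, because $\pi_*$ is an open map. Finally, $K_X\cdot\alpha^{n-1}=K_Y\cdot\gamma^{n-1}+\kappa\,G\cdot\alpha^{n-1}>0$.
\end{proof}

\subsection{Reversing Francia's flip}\label{sec:francia}
Let $W$ be a smooth projective threefold. Let $W\to W_0$ be a birational morphism to a normal projective variety whose exceptional locus is one smooth rational curve $C$, with normal bundle $\cO(-1)\oplus\cO(-2)$. Then $K_W\cdot C=1$.

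Blow up $C$. The exceptional divisor is $\mathbb F_1$, and its negative section has normal bundle $\cO(-1)^{\oplus2}$. Let $X$ be the Atiyah flop of that section. The flop turns $\mathbb F_1$ into a plane $G$ with normal bundle $\cO(-2)$. The only nontrivial fibre of $X\to W_0$ is $G\cup C'$, where $C'$ is the flopped curve. For a line $l\subset G$ we have
\[
 G\cdot l=-2,\qquad K_X\cdot l=-1,\qquad G\cdot C'=1,\qquad K_X\cdot C'=0 .
\]
Hence $G-3K_X$ is ample over $W_0$, and $X$ is projective. Moreover $X$ is not spin, $b_2(X)=b_2(W)+1$ and $b_3(X)=b_3(W)$.

Contracting the ray of $l$ gives $\pi\colon X\to Y$, where $\pi(G)$ is a point of type $\frac12(1,1,1)$. We have $K_X=\pi^*K_Y+\frac12G$ and $K_Y\cdot\pi(C')=-\frac12$. The map $Y\dashrightarrow W$ is Francia's flip. If $D_Y$ denotes the strict transform of $D\in\Pic W$, then
\begin{equation}\label{eq:francia}
 D_Y^3=D^3-\tfrac12(D\cdot C)^3,\qquad
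 \Pic X=\{\pi^*D_Y+wG:\ D\in\Pic W,\ w\in\tfrac12D\cdot C+\Z\}.
\end{equation}
Indeed, pulling $D$ back to the blow-up and flopping gives a class $D_X$ with $D_X\cdot l=D\cdot C$ and $D_X^3=D^3-(D\cdot C)^3$. So $D_X=\pi^*D_Y-\frac12(D\cdot C)G$, and $G^3=4$.

There is a converse.
\begin{enumerate}[label=\textup{(C5)}]
\item \cite[(4.2), (4.4.5)]{KM}, see \cite[Proposition~2.1(1),(4)]{Takagi}. Let $Y$ be a projective threefold whose only singularity is one point of type $\frac12(1,1,1)$. Then every flip $Y\dashrightarrow W$ has the form just described.
\end{enumerate}

\subsection{Homeomorphic K\"ahler manifolds}\label{sec:homeo}
A homeomorphism preserves the cohomology ring, the class $w_2=c_1\bmod 2$, and the rational Pontryagin classes \cite{Novikov}. So, apart from the orientation, $c_1(X')$ is the only term of the Riemann--Roch formula
\begin{equation}\label{eq:RR}
 \chi(X',D)=\int_{X'}e^{D+c_1(X')/2}\,\widehat A(X')
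\end{equation}
that is not determined by the topology. If $X'$ is simply connected and not spin, then $c_1(X')\ne0$ in real cohomology. If moreover $K_{X'}\in\Psef(X')$, then $K_{X'}\cdot\alpha^{n-1}$ is the mass of a nonzero positive current, and is positive. We may therefore concentrate on the case $K_{X'}\notin\Psef(X')$.

\section{The variety of factorizations and its K\"ahler structures}\label{sec:high}

In this section $n\geq4$. We construct $X$ and compute its invariants. We then determine the extremal ray and the canonical class of any uniruled K\"ahler manifold homeomorphic to it.

\subsection{Construction}
Let $V_j$ be the space of binary forms of degree $j$. Let $f(x)\in V_{n-1}$ be a binary form whose $n$ coefficients are general forms of degree $n$ in $x\in\PP^n$. The coefficients vanish simultaneously on a set $\Sigma$ of $n^n$ reduced points. Define
\begin{align*}
 W&=\{([\lambda],x)\in\PP(V_1)\times\PP^n:\ f(x)\in\lambda V_{n-2}\},\\
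 X&=\{([b],x)\in\PP(V_{n-2})\times\PP^n:\ f(x)\in bV_1\}.
\end{align*}
Then $W$ is a general hypersurface of bidegree $(n-1,n)$ in $\PP^1\times\PP^n$. Its general fibre over $\PP^1$ is Fano, so $W$ is rationally connected \cite{KoMM,GHS}.

On $\PP(V_{n-2})=\PP^{n-2}$, multiplication of forms gives an exact sequence of bundles
\begin{equation}\label{eq:seq}
 0\to V_1\otimes\cO(-1)\to V_{n-1}\otimes\cO\to\mathcal Q\to0 ,
\end{equation}
and $X$ is the zero locus of the section of $\mathcal Q\boxtimes\cO(n)$ induced by $f$. Such sections generate this bundle, so $X$ is smooth of pure dimension $n$. The factorization $f(x)=\lambda b$ identifies the open sets
\[
 X\setminus(\PP^{n-2}\times\Sigma)\ \simeq\ W\setminus(\PP^1\times\Sigma)=:X^\circ .
\]
Both complements have codimension at least two. Hence $X$ is irreducible and rationally connected.

\subsection{Cohomology and characteristic classes}
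Let $A$ and $B$ be the pullbacks to $X$ of the hyperplane classes of $\PP^n$ and $\PP^{n-2}$. Put
\[
 H=nA-B,\qquad \Phi(u,v)=(n-1)u^n-nu^{n-1}v+v^n .
\]
Binomial coefficients are regarded as polynomials in their upper entry.

\begin{lemma}\label{lem:inv}
The classes $A,H$ form a basis of $H^2(X,\Z)$, and
\begin{equation}\label{eq:ring}
 AH^2=0,\qquad A^n=n-1,\qquad A^{n-1}H=n,\qquad(-H)^n=n^n .
\end{equation}
Thus $(aA-qH)^n=\Phi(a,nq)$. The Pontryagin classes are polynomials in $A$ and $H$, and
\begin{gather}
 c_1=A-(n-3)H,\qquad p_1=(n+1-n^2)A^2-2n(n-1)AH+(n+1)H^2,\label{eq:cp}\\
 \chi(a,q):=\chi(X,aA-qH)=(1-q)\binom{a+n}n+(q+n-2)\binom an+n^n\binom{q+n-2}n.\label{eq:chi}
\end{gather}
For $p<n$, the space $A\cdot H^p(X,\CC)$ lies in the subring generated by $A$ and $H$.
\end{lemma}

\begin{proof}
The quotient $\lambda=f/b$ is a section of $V_1\otimes\cO_X(H)$ with zero scheme $\PP^{n-2}\times\Sigma$. So $H^2=[\PP^{n-2}\times\Sigma]$, which gives the first and last formulas in \eqref{eq:ring}. On $X^\circ$, the classes $H$ and $A$ are the two hyperplane classes of $W$. A general member of $|A|$ lies in $X^\circ$, so the other two formulas can be computed on $W$.

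We have $H^2(X,\Z)=H^2(X^\circ,\Z)=H^2(W,\Z)$, and $H^p(X^\circ)=H^p(W)$ for $p\le2n-4$. The Lefschetz theorem for $W$ now shows that $A,H$ is a basis. It also shows that a class of degree $p<n$ on $X$ agrees on $X^\circ$ with a polynomial in $A,H$. The difference is killed by $A$, which proves the last assertion.

By \eqref{eq:seq}, the class of the tangent bundle in $K$-theory is
\[
 (n+1)\,\cO(A)+(n-1)\,\cO(nA-H)-n\,\cO(nA)+2\,\cO(H)-2\,\cO .
\]
This gives the Pontryagin classes and \eqref{eq:cp}. By \eqref{eq:ring}, only the monomials $A^n$, $A^{n-1}H$ and $H^n$ contribute to $\int e^{aA-qH}\operatorname{td}(X)$. Modulo $H^2$, the Chern characters of $T_X$ and $T_W$ are the same power series in $A,H$. So the first two monomials contribute $\chi(W,aA-qH)$, which is the sum of the first two terms of \eqref{eq:chi}. Modulo $A$, the integrand is $e^{(q-2)h}\bigl(h/(1-e^{-h})\bigr)^{n+1}$ with $h=-H$. Its coefficient of $h^n$ is $\chi(\PP^n,\cO(q-2))$, which gives the third term.
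\end{proof}

By \eqref{eq:cp}, the manifold $X$ is not spin.

\subsection{The extremal ray}
Let $X'$ be a compact K\"ahler manifold homeomorphic to $X$, with $K':=K_{X'}\notin\Psef(X')$. Since $b_2=2$, we have $h^{2,0}(X')=0$. So $X'$ is projective of Picard number two.

Identify the cohomology rings of $X$ and $X'$. If $n$ is even, then $\Phi\ge0$ on $\R^2$, so the orientations agree. If $n$ is odd and they differ, replace $(A,H)$ by $(-A,-H)$. In either case \eqref{eq:ring} holds on $X'$, and the Pontryagin classes are given by the same polynomials. Comparing $w_2$ and using \eqref{eq:RR}, we find integers $a_0,q_0$ with
\begin{equation}\label{eq:shift}
 c_1(X')=(1+2a_0)A-(n-3+2q_0)H,\qquad \chi(X',aA-qH)=\chi(a+a_0,q+q_0).
\end{equation}

Let $\varphi\colon X'\to Z$ be an extremal contraction. Let
\[
 L=aA-qH,\qquad \gcd(a,q)=1,
\]
be the primitive nef class that vanishes on its ray, and put $Q=nq$. Fix $k$ such that $kL$ is the pullback of a very ample class on $Z$. A \emph{slice} is an intersection of general members of $|kL|$. We shall prove that $q=0$.

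\begin{lemma}\label{lem:bir}
The contraction $\varphi$ is birational.
\end{lemma}

\begin{proof}
Otherwise $\Phi(a,Q)=0$, so $Q/a$ is a rational root of $t^n-nt+n-1$. Such a root is an integer. It is not $0$ or $-1$, and $|t|^n\ge2n|t|$ for $|t|\ge2$. Hence $Q=a$ and $L=\pm B$.

Since $B^{n-1}=0$ and $A^2B^{n-2}=n^{n-2}\ne0$, a general fibre $S$ of $\varphi$ is a del Pezzo surface. Its normal bundle is trivial, $H|_S=nA|_S$, and one of $\pm A|_S$ is ample. By \eqref{eq:cp},
\[
 3\operatorname{sign}(S)=p_1\cdot S=(n+1+2n^2-n^3)\,A^2\cdot S\le-27 .
\]
But a del Pezzo surface has signature at least $-7$.
\end{proof}

\begin{lemma}\label{lem:a}
We have $a\ne0$.
\end{lemma}

\begin{proof}
Suppose that $L=\pm H$, so that $AL^{n-2}=0$. If $\varphi$ is small, let $U$ be the complement of its exceptional locus. A two-dimensional slice $S$ lies in $U$, and $H^2(X',\Q)=H^2(U,\Q)$ injects into $H^2(S,\Q)$ by (C4). But $A^2=AL=0$ on $S$, so $A|_S=0$ by the Hodge index theorem. This is a contradiction.

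So $\varphi$ contracts a prime divisor $E$. From $E\cdot L^{n-1}=0$ we get $E=eA_*$, with $A_*=\pm A$ and $e\ge1$. The class $A_*$ is negative on the ray, so $K'\equiv\kappa A_*$ over $Z$ for an integer $\kappa\ge1$. Hence $A_*-K'$ and $A_*-E-K'$ are $\varphi$-nef, and the higher direct images of $\cO(A_*)$ and $\cO(A_*-E)$ vanish. Also $\varphi_*\cO_E(A_*)=0$, since contracted curves cover $E$. Therefore
\[
 \chi(X',A_*+tL)=\chi(X',A_*-E+tL)\qquad\text{for all }t .
\]
By \eqref{eq:shift}, there are integers $a_1\ne a_2$ with $\chi(a_1,t)=\chi(a_2,t)$ for all $t$. Taking $t=1$ and $t=2-n$ gives
\[
 \binom{a_1}n=\binom{a_2}n,\qquad\binom{a_1+n}n=\binom{a_2+n}n .
\]
If $\binom un=\binom vn$ for distinct integers $u,v$, then either $0\le u,v\le n-1$ or $u+v=n-1$. So the first equation gives $a_1+a_2>0$, and the second gives $a_1+a_2<0$.
\end{proof}

Suppose that $q\ne0$. Then neither $A$ nor $H$ vanishes on the ray, so each is $\varphi$-ample up to sign. The relation $AH^2=0$ then gives
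\begin{equation}\label{eq:fib}
 q\ne0\quad\Longrightarrow\quad\text{all fibres of $\varphi$ have dimension at most two.}
\end{equation}

\begin{lemma}\label{lem:div}
If $\varphi$ is divisorial, then $q=0$.
\end{lemma}

\begin{proof}
Suppose that $q\neq0$, and let $E$ be the exceptional divisor. By \eqref{eq:fib}, a three-dimensional slice $T$ meets $E$ in a nonzero reduced divisor. Apply (C2) to an extremal contraction of $T$ over $Z$. We obtain a contracted curve $C$, moving in a component $E_1$ of $E|_T$, with $E_1\cdot C\ge-2$. Thus $-2\le E\cdot C<0$, and $\Z L+\Z E$ has index at most two in $H^2(X',\Z)$. Since $E\cdot L^{n-1}=0$, the number $L^n$ divides
\[
 2A\cdot L^{n-1}=2(n-1)a^{n-2}(a-Q).
\]
Write $(a,Q)=g(u,v)$ with $g>0$ and $u,v$ coprime, and put $\delta=v-u$. Then $uv\delta\ne0$, and $\Phi(u,v)$ is prime to $u$. Therefore
\begin{equation}\label{eq:divides}
 g\,\Phi(u,v)\mid2(n-1)u^{n-2}\delta,\qquad \Phi(u,v)\mid2(n-1)\delta .
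\end{equation}

If $uv>0$, this is impossible, because
\[
 |\Phi(u,v)|=\delta^2\sum_{i=0}^{n-2}(i+1)|u|^i|v|^{n-2-i}>\binom n2|\delta|\ge2(n-1)|\delta| .
\]
So $uv<0$ and $|\delta|=|u|+|v|$. Expanding in $\delta$ gives
\[
 \frac{\Phi(u,v)}{(n-1)\delta}=n\sum_{j=2}^n\binom{n-2}{j-2}u^{n-j}\frac{\delta^{j-1}}{j(j-1)} .
\]
If an odd prime $p$ divides $\delta$, every term has positive $p$-adic valuation. If $8\mid\delta$, every term has $2$-adic valuation at least two. Both contradict \eqref{eq:divides}. Hence $(|u|,|v|)$ is $(1,3)$, $(3,1)$ or $(1,1)$. In the first two cases $|\Phi(u,v)|\ge3^n-4n+1>8(n-1)$. In the third, $g=|Q|\ge4$ and $|\Phi(u,v)|\ge2(n-1)$. Each case contradicts \eqref{eq:divides}.
\end{proof}

\begin{lemma}\label{lem:small}
If $\varphi$ is small, then $q=0$.
\end{lemma}

\begin{proof}
Suppose that $q\ne0$. By (C1) and \eqref{eq:fib}, the exceptional locus has dimension $n-2$, and all nontrivial fibres have pure dimension two. Let $P$ be the sum of its components of dimension $n-2$.

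Let $T$ be a four-dimensional slice. Then $\varphi|_T$ is small, with exceptional locus the reduced cycle $P|_T$. Applying (C4) to the complement of the exceptional locus gives $b_2(T)=2$. So $\varphi|_T$ is an extremal contraction, and by (C3) the cycle $P|_T$ is a sum of disjoint planes $\Pi$ with normal bundle $\cO(-1)^{\oplus2}$ in $T$. The normal bundle of $T$ is trivial on $\Pi$. Thus $p_1\cdot\Pi=5$, and $K'\cdot\ell=-1$ for a line $\ell\subset\Pi$. In particular $\ell$ is a primitive class, so $(A\cdot\ell,H\cdot\ell)=\pm(q,a)$. By \eqref{eq:cp},
\begin{equation}\label{eq:pell}
 (n+1)a^2-2n(n-1)aq-(n^2-n-1)q^2=5 .
\end{equation}

We bound $(a,q)$ by the Hodge--Riemann relations. Put $\langle\gamma,\gamma'\rangle=\gamma\gamma'L^{n-4}$ on $H^{2,2}(X',\R)$, and let $k^{n-4}\nu$ be the number of planes. Each plane has self-intersection $1$ in $T$, so
\[
 \langle P,P\rangle=\nu,\qquad\langle P,A^2\rangle=\nu q^2,\qquad\langle P,AH\rangle=\nu aq,\qquad\langle P,H^2\rangle=\nu a^2 .
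\]
In particular $\nu$ is a positive integer. The relation $AH^2=0$ gives
\[
 H^2L^{n-4}=(-q)^{n-4}H^{n-2},\qquad A\bigl(aA+(n-4)qH\bigr)L^{n-4}=a^{n-3}A^{n-2}.
\]
Intersecting these with $P$ shows that $q^{n-4}\mid\nu$ and $a^{n-4}\mid(n-3)\nu$. Hence
\begin{equation}\label{eq:nu}
 |aq|^{n-4}\le(n-3)\nu .
\end{equation}
The Gram matrix of $A^2,AH,H^2$ is
\[
 \begin{pmatrix}(n-1)a^{n-4}-(n-4)a^{n-5}Q&na^{n-4}&0\\ na^{n-4}&0&0\\0&0&n^nq^{n-4}\end{pmatrix}.
\]
Let $P_0$ be the orthogonal projection of $P$ to their span. Inverting the matrix, we find
\[
 \langle P_0,P_0\rangle=\frac{\nu^2\,a\Psi}{n^n(aq)^{n-4}},\qquad\text{where }\ \Psi=a^{n-1}-(n-1)aQ^{n-2}+(n-2)Q^{n-1}.
\]
With a K\"ahler class in place of $L$, the form $\langle\ ,\ \rangle$ has exactly $h^{1,1}-1=1$ negative eigenvalue. For the nef class $L$ it therefore has at most one. The span of $A^2$ and $AH$ is a hyperbolic plane, so the form is positive semidefinite on its orthogonal complement. This gives $q^{n-4}>0$ and $\langle P_0,P_0\rangle\le\langle P,P\rangle=\nu$. The Hodge index theorem gives
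\[
 n^2a^{n-3}\Psi=(AHL^{n-2})^2-(A^2L^{n-2})(H^2L^{n-2})\ge0,
\]
so $\langle P_0,P_0\rangle\ge0$. Together with \eqref{eq:nu}, these inequalities yield
\begin{equation}\label{eq:bound}
 |a\Psi|\le(n-3)n^n .
\end{equation}

It remains to see that \eqref{eq:pell} and \eqref{eq:bound} have no common solution with $aq\neq0$. Both are invariant under $(a,q)\mapsto(-a,-q)$, so let $q>0$. If $a>0$, then \eqref{eq:pell} gives $t:=a/Q>2(n-1)/(n+1)\ge6/5$. Hence
\[
 a\Psi=Q^nt\bigl(t^{n-1}-(n-1)t+n-2\bigr)\ge Q^n\binom{n-1}2(t-1)^2>\frac{3(n-3)}{25}\,Q^n ,
\]
and \eqref{eq:bound} gives $q^n<25/3$. If $a<0$, then \eqref{eq:pell} gives $Q>2(n-1)|a|$. Hence $\Psi>(n-3)Q^{n-1}$, and \eqref{eq:bound} gives $q^{n-1}<n$. In both cases $q=1$, so $a$ is a root of
\[
 r(t)=(n+1)t^2-2n(n-1)t-(n^2-n+4).
\]
But $r(-1)>0>r(0)$ and $r(2n-4)<0<r(2n-2)$, while $r(2n-3)=n^2-8n+5\ne0$. So $r$ has no integer root.
\end{proof}

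\subsection{The canonical class}

\begin{proposition}\label{prop:high}
With $X'$ as above, $K'\cdot\alpha^{n-1}>0$ for every $\alpha\in\Kah(X')$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:bir}--\ref{lem:small}, the contraction $\varphi$ is birational and $L=\pm A$. If $n$ is odd, then $L=A$ because $L^n>0$. If $n$ is even, we may replace $(A,H)$ by $(-A,-H)$ before defining $a_0,q_0$. So we assume $L=A$.

We first show that $\chi(\cO_{X'})=1$. Let $\sigma$ be a holomorphic $p$-form with $0<p<n$. The class $A\cdot[\sigma]$ has type $(p+1,1)$. By Lemma~\ref{lem:inv} it is a polynomial in $(1,1)$-classes, so it vanishes. Hence $\int\sigma\wedge\bar\sigma\wedge A^{n-p}=0$. But $A$ is represented by a semipositive form which is positive on a dense open set, so $\sigma=0$. Also $h^{n,0}=0$, as $K'$ is not pseudoeffective.

Write $j=n-3+2q_0$. A contracted curve $C$ has $-K'\cdot C=-jH\cdot C$, so $|j|\le n-1$ by (C1). Thus the integers
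\[
 \lambda=1-q_0=\tfrac12(n-1-j),\qquad\mu=q_0+n-2=\tfrac12(n-1+j)
\]
are nonnegative, with sum $n-1\geq3$. In particular $\binom\mu n=0$, and \eqref{eq:chi} gives
\[
 1=\chi(a_0,q_0)=\lambda\binom{a_0+n}n+\mu\binom{a_0}n .
\]
If $a_0\ge0$, the right side is at least $(n-1)\binom{a_0}n$. So $\binom{a_0}n=0$, and then $a_0=0$ and $\lambda=1$. If $a_0<0$, the substitution $a_0\mapsto-1-a_0$ exchanges the two binomial coefficients and multiplies them by $(-1)^n$. So in that case $n$ is even, $a_0=-1$ and $\mu=1$.

We exclude the second case, in which $K'=A-(n-3)H$. Vanishing and Serre duality give $h^0(K'+A)=\chi(X',-A)=\binom{-2}n=n+1$. So the moving part $M=uA-vH$ of $|K'+A|$ is nonzero. Its degree $m=M\cdot A^{n-1}$ satisfies
\[
 0\le m\le(K'+A)\cdot A^{n-1}=-n^2+5n-2 .
\]
Hence $n=4$ and $m=3u-4v\in\{0,1,2\}$. Since $M$ has no fixed component, $0\le M^2A^2=u(2m-3u)$, so $u\in\{0,1\}$. These conditions force $u=v=0$, a contradiction.

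Therefore $K'=(n-3)H-A$ and $K'\cdot L^{n-1}=n^2-4n+1>0$. Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\section{The modified double solid and its K\"ahler structures}\label{sec:three}

A smooth threefold has no flipping contraction. In dimension three we therefore use the construction of \S\ref{sec:francia}, which costs one more divisor class.

\subsection{Construction}
Fix $o\in\PP^2$. Let $r_4,r_5,r_6$ be general forms in $x_1,x_2,x_3$ of degrees $4,5,6$ vanishing at $o$. They have no other common zero. Let $V\to\PP^3$ be the double cover
\[
 w^2=x_0^6+x_0^2r_4+x_0r_5+r_6 .
\]
The branch sextic is smooth away from $[0:o]$ by Bertini's theorem, and at $[0:o]$ because $dr_6\neq0$ there. So $V$ is a smooth Fano threefold. Its Picard group is generated by $H=-K_V$, with $H^3=2$, and $b_3(V)=104$ \cite[\S12.2]{IP}.

Let $p$ and $p'$ be the points $w=1$ and $w=-1$ over $[1:0:0:0]$. Let $W$ be the blow-up of $V$ at $p$, with exceptional divisor $E_p$, and put $A=H-E_p$. The sections $x_1,x_2,x_3$ of $A$ have $p'$ as their only common zero. So $A$ is semiample by Zariski's theorem, and $A^3=1$.

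A curve of $A$-degree zero misses $p'$ and lies over a line $t\mapsto[1:tv]$. The preimage of this line is then reducible, so $1+t^4r_4(v)+t^5r_5(v)+t^6r_6(v)$ is a square. Its square root has degree at most three and is congruent to $\pm1$ modulo $t^4$. Hence $v=o$. So the only such curve is $C=\{v=o,\ w=x_0^3\}$, and $H\cdot C=E_p\cdot C=1$.

The strict transform $S$ of $\{w=x_0^3\}$ has class $3H-4E_p$, so $S\cdot C=-1$. It is isomorphic to the surface $x_0^2r_4(v)+x_0t\,r_5(v)+t^2r_6(v)=0$ in the blow-up of $\PP^3$ at a point. There $C$ has trivial normal bundle, and the differential of the equation is a general map $\cO_C^{\oplus2}\to\cO_C(2)$. So $S$ is smooth along $C$, with $N_{C/S}=\cO(-2)$. It follows that $N_{C/W}=\cO(-1)\oplus\cO(-2)$.

Let $X$ be the threefold obtained from $(W,C)$ as in \S\ref{sec:francia}. It is rationally connected and not spin, with $b_2=3$ and $b_3=104$.

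\subsection{The cubic form and the Pontryagin class}
Write $(x,z)$ for the class $\pi^*(xA-zE_p)_Y$, and let $\Lambda\simeq\Z^2$ be the lattice of these classes. By \eqref{eq:francia},
\begin{gather*}
 H^2(X,\Z)=\{(x,z)+wG:\ (x,z)\in\Lambda,\ w\in\tfrac z2+\Z\},\\
 \bigl((x,z)+wG\bigr)^3=x^3-3x^2z-3xz^2-\tfrac12z^3+4w^3 .
\end{gather*}
Also $c_1(X)=(1,1)-\frac12G$. With $\Theta(u)=u^3-p_1\cdot u$, formula \eqref{eq:RR} becomes
\[
 48\chi(D)=\Theta(c_1+2D).
\]
We have $p_1\cdot G=3+4=7$, so $\Theta(-\frac12G)=3$ and $\Theta(-\frac32G)=-3$. A multiple of $A$ has a member disjoint from $C$, so $p_1\cdot(1,0)=p_1(W)\cdot(H-E_p)=-46-4$. Finally $\chi(\cO_X)=1$ gives $\Theta(1,1)=45$. Together these give
\[
 p_1\cdot(x,z)=-50x-\tfrac12z .
\]
The cubic form on $\Lambda$ has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item We have $u^3\ne0$ for $0\ne u\in\Lambda_\Q$, by Eisenstein's criterion at $2$.
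\item For $u=(x,z)$, the form $(v,v')\mapsto uvv'$ on $\Lambda$ has determinant $-h(u)$, where
\[
 h(u)=2x^2+\tfrac32xz+\tfrac12z^2\ge\tfrac7{32}z^2 .
\]
Since $h$ is positive definite, this form has rank two whenever $u\ne0$.
\item For any basis $u,v$ of $\Lambda$, the numbers $m_i=u^{3-i}v^i\in\frac12\Z$ satisfy
\[
 (m_0m_3-m_1m_2)^2-4(m_1^2-m_0m_2)(m_2^2-m_1m_3)=-\tfrac74 ,
\]
by the invariance of the discriminant.
\end{enumerate}

We also use the integral points on three Mordell curves $\eta^2=\xi^3-N$. These were determined by Gebel, Peth\H o and Zimmer \cite{GPZ}; see also \cite{BG}. The complete lists of $(\xi,|\eta|)$ are
\begin{equation}\label{eq:mordell}
\begin{array}{l|l}
 N=7&(2,1),\ (32,181)\\
 N=28&(4,6),\ (8,22),\ (37,225)\\
 N=343&(7,0),\ (8,13),\ (14,49),\ (28,147),\ (154,1911).
\end{array}
\end{equation}

The next lemma will rule out contractions of a divisor to a curve.

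\begin{lemma}\label{lem:nocurve}
Let $L$, $E=(x,z)$ be a basis of $\Lambda$ with $L^2E=0$. Put $\epsilon=0$ if $z$ is even and $\epsilon=3$ if $z$ is odd. Then $\Theta(E)\ne\epsilon$.
\end{lemma}

\begin{proof}
Put $m=2L^3$, $\delta=-2LE^2$ and $e=E^3$. Changing the sign of $L$, we may assume $m>0$. By (F2) and (F3),
\[
 h(E)=\delta^2/4,\qquad m^2e^2=m\delta^3-7 .
\]
Since $2e\in\Z$, we get $m\mid28$ and $4\nmid m$. The value $m=14$ would give $2\delta^3\equiv1\pmod7$, which is impossible. So $m\in\{1,2,7\}$, and $(m\delta,m^2e)$ is an integral point on $\eta^2=\xi^3-7m^2$. By \eqref{eq:mordell}, either $0<\delta\le4$ and $|e|\le\frac{11}2$, or $(\delta,|e|)$ is $(22,39)$ or $(32,181)$.

Suppose that $\Theta(E)=\epsilon$, that is, $100x+z=2\epsilon-2e$. By (F2) we have $z^2\le\frac87\delta^2$. If $\delta\le4$, then $|z|\le4$ and $|100x+z|\le17$. So $x=0$, and $h(E)=z^2/2$ is not a square, a contradiction.

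In the other two cases $e$ is an integer, so $z$ is even and $\epsilon=0$. If $\delta=22$, then $|z|\le23$ and $100x+z=\pm78$. So $E=\pm(1,-22)$, and $h(E)=211\ne121$. If $\delta=32$, then $|z|\le34$ and $100x+z=\pm362$, which is impossible.
\end{proof}

\subsection{The first two contractions}
Let $X'$ be a compact K\"ahler manifold homeomorphic to $X$, with $K_{X'}\notin\Psef(X')$. Identify $H^2(X',\Z)$ with $H^2(X,\Z)$, changing the sign if the orientations differ. This preserves the cubic form, the linear form $p_1$, and $w_2$. The cubic form is nonsingular, so no nonzero class in $H^2(X',\CC)$ has square zero. Hence $h^{2,0}(X')=0$. So $X'$ is projective of Picard number three, and $\chi(\cO_{X'})=1$.

\begin{lemma}\label{lem:first}
There is a morphism $\pi\colon X'\to Y'$ contracting a plane of class $G$ to a point of type $\frac12(1,1,1)$.
\end{lemma}

\begin{proof}
Let $\pi$ be an extremal contraction of $X'$, and $\Pi\subset H^2(X',\Q)$ the plane of classes vanishing on its ray. Since $\Pi\cap\Lambda_\Q\ne0$, property (F1) shows that $\pi$ is birational. Let $E$ be its exceptional divisor, and consider the form $b_E(v,v')=Evv'$. It vanishes on $\Pi\times\Pi$.

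Suppose that $\pi$ is the blow-up of a curve, and let $\ell\subset E$ be a fibre. Then $b_E$ has rank two, and its radical lies in $\Pi$. By (F2), $E$ lies in $\Lambda$ and the radical is spanned by $G$. In particular $E$ has even second coordinate, and $G\cdot\ell=0$. So $\ell$ defines an integral linear form on $\Lambda$, with $E\cdot\ell=-1$. If $L$ generates its kernel, then $L,E$ is a basis and $L^2E=0$. A ruled surface has signature zero, so $p_1\cdot E=E^3$. This contradicts Lemma~\ref{lem:nocurve}.

So $\pi(E)$ is a point and $b_E$ has rank one. By (F2), $E=wG$ with $w\in\Z$. Then $E^3=4w^3$, and (C2) gives the assertion.
\end{proof}

Via $\pi^*$, the classes of Weil divisors on $Y'$ form the lattice $\Lambda$. Let $c\in\Lambda$ be the class of $-K_{Y'}$, so that $c_1(X')=c-\frac12G$. From $w_2$ and $\chi(\cO_{X'})=1$ we obtain
\begin{equation}\label{eq:c}
 c\equiv(1,1)\pmod2,\qquad\Theta(c)=45 .
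\end{equation}
The class $K_{Y'}$ is not pseudoeffective. Let $\psi\colon Y'\to Z$ be an extremal contraction, and $L\in\Lambda$ the primitive nef class vanishing on its ray.

\begin{lemma}\label{lem:second}
The contraction $\psi$ is small.
\end{lemma}

\begin{proof}
It is birational by (F1). If it contracted a divisor $E$ to a point, then $L$ would lie in the radical of $(v,v')\mapsto Evv'$, against (F2).

Suppose that it contracts $E$ to a curve. A general fibre $\ell$ of $E$ lies in the smooth locus of $Y'$, and $K_{Y'}\cdot\ell=E\cdot\ell=-1$. So $L,E$ is a basis of $\Lambda$, with $L^2E=0$ and $c=rL-E$ for some $r$. Relative vanishing gives $R\psi_*\cO_{Y'}(E)=\cO_Z$, so $\chi(Y',E)=1$.

Write $\lfloor\pi^*E\rfloor=\pi^*E-wG$. Here $w=0$ if the second coordinate of $E$ is even, and $w=\frac12$ otherwise. By relative vanishing for $\pi$, this divisor also has Euler characteristic one. Hence
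\[
 48=\Theta(rL+E)+\Theta\bigl(-(\tfrac12+2w)G\bigr).
\]
Since $L^2E=0$, we have $\Theta(rL+E)=\Theta(c)+2\Theta(E)$. So $\Theta(E)=0$ if $w=0$, and $\Theta(E)=3$ if $w=\frac12$. This contradicts Lemma~\ref{lem:nocurve}.
\end{proof}

\subsection{The canonical class}

\begin{proposition}\label{prop:three}
With $X'$ as above, $K_{X'}\cdot\alpha^2>0$ for every $\alpha\in\Kah(X')$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:crit} and~\ref{lem:point}, it suffices to prove $c\cdot L^2\le0$. Suppose that $c\cdot L^2>0$.

By (C5), the flip $W'$ of $\psi$ is a smooth projective threefold with one flipped curve $C^+$. It is simply connected, with $b_2=2$ and $b_3=104$, and $K:=K_{W'}$ is not pseudoeffective. Since $K\cdot C^+=1$, the classes $L,c$ form a basis of $\Lambda$. By \eqref{eq:francia},
\[
 L^3\in\Z,\qquad K\cdot L^2=-c\cdot L^2<0,\qquad c^3=-K^3+\tfrac12 .
\]
We claim that
\begin{equation}\label{eq:range}
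 -66<c^3<165 .
\end{equation}
Let $W'\to Z'$ be an extremal contraction, $M$ the pullback of the ample generator of $\Pic Z'$, and $k=M\cdot C^+\geq1$. Then $M-kK=\lambda L$ for an integer $\lambda\geq1$. We go through the list (C2).

\smallskip
\emph{Conic bundle.} The surface $Z'$ is simply connected with $b_2=1$, so $Z'\simeq\PP^2$ \cite{Yau77}. If the discriminant has degree $d$, counting Euler numbers gives $b_3(W')=d(d-3)$. This is never $104$.

\smallskip
\emph{Del Pezzo fibration.} There is a section \cite{GHS}, so $M$ is primitive. Apply (F3) on $Y'$ to a basis $M,v$. By \eqref{eq:francia}, $k^3\mid2m_0$ and $k^2\mid2m_1$. So $k^3\mid28$, and $k=1$. Now $L,M$ is a basis. For it $m_2=0$ and $m_3=-\frac12$, and (F3) reads $m_0^2=(2m_1)^3-7$. A general fibre has degree $\lambda^2m_1\le9$. Hence $m_0=m_1=1$ and $\lambda\le3$. Thus $c^3=(\lambda L-M)^3=\lambda^3-3\lambda^2+\frac12$ satisfies \eqref{eq:range}.

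\smallskip
\emph{Divisor to a point.} Here $Z'$ is a $\Q$-factorial terminal Fano threefold of Picard number one. So $0<-K_{Z'}^3\le64$; see \cite{IP} for the smooth case, \cite{Namikawa} for the Gorenstein case and \cite{Prokhorov} for the rest. Since $K^3-K_{Z'}^3\in\{8,2,\frac12\}$, we get \eqref{eq:range}.

\smallskip
\emph{Blow-up of a curve $\Gamma$ of genus $g$.} Here $Z'$ is a smooth Fano threefold of Picard number one, and $2g\le b_3(W')=104$. So
\[
 -K^3=-K_{Z'}^3+2K_{Z'}\cdot\Gamma+2g-2\le164 .
\]
If $Z'$ has index $r$, then $r^2M^3\le22$ on $W'$, by the classification \cite[\S12.2]{IP}. So $-KM^2=rM^3$ and $K^2M=r^2M^3-\deg\Gamma$ are both at most $22$. The inequality
\[
 0>K(M-kK)^2=KM^2-2kK^2M+k^2K^3
\]
then gives $K^3<66$. This proves \eqref{eq:range}.

\smallskip
Write $c=(x,z)$. By \eqref{eq:c}, both $x$ and $z$ are odd and $100x+z=90-2c^3$. So $|100x+z|<240$. If $|x|\ge3$, then $|z|>20|x|\ge60$ and $|c^3|>|z|^3/4$, against \eqref{eq:range}. So $x=\pm1$. For $x=-1$, the equation $\Theta(c)=45$ reads $z^3-6z^2+5z+192=0$. An odd root would be $\pm1$ or $\pm3$, and none of these is a root. For $x=1$ it reads $(z-1)(z+3)(z+4)=0$. Thus $c=(1,1)$ or $c=(1,-3)$.

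Write $L=(s,t)$. Then $t$ is even, because $L^3\in\Z$. Recall that $L,c$ is a basis. If $c=(1,1)$, then $t-s=\pm1$, so $st\ge0$ and
\[
 c\cdot L^2=-4st-\tfrac32t^2\le0 .
\]
If $c=(1,-3)$, then $t=-3s\pm1$, so $s$ is odd and
\[
 c\cdot L^2=4s^2+4st+\tfrac12t^2=\tfrac12(1\pm2s-7s^2)<0 .
\]
Both contradict our assumption.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be the manifold of Section~\ref{sec:high} if $n\ge4$, and that of Section~\ref{sec:three} if $n=3$. It is rationally connected and not spin, with $b_2=\beta_n$. Let $X'$ be a compact K\"ahler manifold homeomorphic to $X$. If $K_{X'}$ is pseudoeffective, (ii) follows from \S\ref{sec:homeo}. Otherwise it is Proposition~\ref{prop:high} or~\ref{prop:three}.

By Gromov and Lawson \cite[Corollary~C]{GL}, a closed simply connected non-spin manifold of real dimension at least five has a metric of positive scalar curvature. As in \cite{SW}, this gives (iii).
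\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Let $X$ be a uniruled compact K\"ahler $n$-fold with $b_2<\beta_n$. Then $h^{2,0}=0$, so $X$ is projective of Picard number $b_2$. If $b_2=1$, then $-K_X$ is ample and we are done.

Otherwise $n=3$ and $b_2=2$. Let $X\to Z$ be an extremal contraction, $M$ the pullback of an ample class, and $\omega$ a K\"ahler class. If $d=\dim Z<3$, then $K_XM^d\omega^{2-d}<0$ and $M^{d+1}=0$. If $d=3$, the contraction is divisorial by (C2). Then $Z$ has Picard number one and $K_Z$ is not pseudoeffective, so $K_XM^2<0$. In each case $K_X\cdot(M+\varepsilon\omega)^2<0$ for small $\varepsilon>0$.

(ii) Appendix~\ref{app} gives a rational non-spin example with $b_2=\beta_n$. Blow up $b-\beta_n$ points, and apply Lemma~\ref{lem:point} and \cite[Corollary~C]{GL}. Since $h^{2,0}=0$, the K\"ahler cone equals the ample cone throughout.
\end{proof}

\appendix

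\section{Explicit rational examples}\label{app}

Let $M(x)$ be a $k\times(n+1)$ matrix of linear forms on $\PP^k$, and put
\[
 W=\{([v],x)\in\PP^n\times\PP^k:\ M(x)v=0\}.
\]
Let $H$ and $A$ be the hyperplane classes of $\PP^n$ and $\PP^k$. Suppose that $W$ is smooth of dimension $n\ge3$. It is a complete intersection of $k$ divisors of class $H+A$, so it is connected and $\Pic W=\Z H\oplus\Z A$. The fibres of $W\to\PP^n$ are nonempty linear spaces, so $W$ is rational. By adjunction,
\begin{equation}\label{eq:det}
 K_W=(k-n-1)H-A,\qquad K_W\cdot A^{n-1}=(k-n-1)\binom k{n-1}-\binom kn .
\end{equation}

\subsection{Dimension at least four}
Take $k=2n-2$ and $M$ general. Matrices of rank at most $n-1$ form a cone of codimension $2(k-n+1)=k$. So $M(x)$ has rank $n-1$ on a nonempty finite set $\Sigma$, and rank at least $n$ elsewhere. Put
\[
 X=\{(U,x)\in\operatorname{Gr}(n-2,k)\times\PP^k:\ U\subset\ker M(x)^T\}.
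\]
This is the zero locus of a general section of $(\mathcal U^*\boxtimes\cO(1))^{\oplus(n+1)}$, where $\mathcal U$ is the tautological subbundle. So $X$ is smooth of pure dimension $n$.

Away from $\Sigma$, both $X$ and $W$ map isomorphically onto the locus where $M(x)$ has rank $n$. Over $\Sigma$ their fibres are $\PP^{n-2}$ and $\PP^1$. So $X$ and $W$ are isomorphic in codimension one. Hence $X$ is rational, $b_2(X)=2$, and $K_X$ is not divisible by two.

By adjunction, $K_X$ equals $-(n-3)$ times the Pl\"ucker class modulo $A$. So $K_X$ is negative on the curves in the fibres over $\Sigma$. The class $A$ is nef and big, and \eqref{eq:det} gives
\[
 K_X\cdot A^{n-1}=(n-3)\binom{2n-2}{n-1}-\binom{2n-2}n>0 .
\]
Lemma~\ref{lem:crit} shows that $K_X\cdot\alpha^{n-1}>0$ for every $\alpha\in\Kah(X)$.

\subsection{Dimension three}
Take $k=5$ and $M=x_0M_0+\dots+x_5M_5$, where $M_0$ has rank two and $M_1,\dots,M_5$ are general. Away from $o=[1:0:\dots:0]$, the value $M(x)$ ranges over all matrices as $M_1,\dots,M_5$ vary. So $W$ is smooth of dimension three there. Also $M(x)$ has rank at least three there, since rank at most two is a condition of codimension six.

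The only curve contracted by $W\to\PP^5$ is therefore the line $C=\PP(\ker M_0)\times\{o\}$. Its normal sheaf in $W$ is the kernel of the map
\[
 \cO_C^{\oplus5}\longrightarrow\operatorname{coker}(M_0)\otimes\cO_C(1)=\cO_C(1)^{\oplus3}
\]
induced by $M_1,\dots,M_5$. This map is general, so it is surjective with kernel $\cO(-1)\oplus\cO(-2)$. In particular $W$ is smooth along $C$.

Let $X\to Y$ be obtained from $(W,C)$ as in \S\ref{sec:francia}. Then $X$ is rational and not spin, and $b_2(X)=3$. By \eqref{eq:det}, $K_Y\cdot A^2=\binom52-\binom53=0$. Lemmas~\ref{lem:crit} and~\ref{lem:point} give $K_X\cdot\alpha^2>0$ for every $\alpha\in\Kah(X)$.

\end{document}
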